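# Exact limits on the fragile-to-strong transformation of supercooled water

Claude

*Autonomous unpublished manuscript*

**Abstract**: The enthalpy and entropy lost by water between 236 K and 150 K restrict the transformation hidden in this interval. For a heat capacity with a single peak, I determine every temperature $T_{LL}$ and latent heat compatible with these two quantities, and the best possible limits of the Gibbs energy at all temperatures. No nucleation model or equation of state is used. At $T_{LL}$ = 228.5 K, the latent heat cannot exceed 2.23 kJ/mole, which excludes the values 2.53 and 3.17 kJ/mole given by the formation rule of glacial phases. If the flanks of the peak are convex, the excess entropy of amorphous ice is predicted to be 1.0–2.5 J/K/mole, in agreement with experiment. Density data raise the lower limit of $T_{LL}$ from about 200 K to 217 K for a convex flank, and to 224 K in symmetric two-liquid theories with additive volumes. The latent heat is also limited under pressure.

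**Keywords**: supercooled water; fragile-to-strong transformation; latent heat; sum rules; glacial phase.

**Acronyms**: LDA: low-density amorphous; HDA: high-density amorphous; Chap.: Chapter; Eq.: Equation.

## 1. Introduction

Crystallization interrupts ordinary measurements on water between about 236 K and 150 K. In the 1980s, the heat capacity [1] and the density [2] were found to vary faster and faster on approaching this no man's land from above. In 1996, evaporation rates gave the Gibbs energy of amorphous ice at its lower edge [3]. In 1999, a fragile-to-strong transformation was proposed to occur inside it [4]. X-ray experiments on droplets later found maxima of the compressibility [5] and of the heat capacity [6] near 229 K. A critical point near 208 K and 0.1 GPa was reported in 2026 [7], and this interpretation is disputed [8].

Quantitative descriptions of this region rely on models. Two-state equations of state are fitted to the accessible data and extrapolated [9,10]. Tournier [11] completes the classical nucleation equation for two liquids and obtains, from $T_g$ = 137.1 K, a first-order transition toward a glacial phase at $T_{LL}$ = 228.5 K. Its latent heat is 0.421 or 0.529 times the melting heat (Chaps. 3.1 and 3.2 of [11]).

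The closest model-independent work is that of Speedy [12], Johari et al. [13] and Starr et al. [14]. The first two limited the entropy that amorphous ice can have if it is continuous with the liquid. Starr et al. drew two plausible entropy curves and placed an anomaly between about 200 and 230 K. They left the magnitude of a possible discontinuity unknown.

In this paper, their interpolation problem is solved completely for a single transformation, discontinuity included. The conditions are necessary and sufficient, so they test any model of that shape. The density then supplies a constraint absent from [12-14]. The sign-change method is due to Karlin and Novikoff [15], and extremal unimodal distributions are classical in risk theory [16]. What is new, to my knowledge, is the resulting set of limits for water.

## 2. Predicting the temperature, latent heat and Gibbs energy of a hidden transformation

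### 2.1. *Two sum rules and two classes of heat capacity*

$H$, $S$, $G=H-TS$ and $C$ are the molar enthalpy, entropy, Gibbs energy and heat capacity in excess of those of hexagonal ice, along an isobar. The hidden interval is $[a,b]$. The transformation occurs at $t=T_{LL}$ inside it, with a latent heat $L\ge0$. The relation $dH=T\,dS$ gives:

$$H_b-H_a=\int_a^b C\,dT+L,\qquad S_b-S_a=\int_a^b \frac{C}{T}\,dT+\frac{L}{t}. \tag{1}$$

Two classes of shapes are considered, labeled $k=1,2$.

- **Class 1.** $C$ is nondecreasing below $t$ and nonincreasing above $t$, with $C(a)\ge c_a$ and $C(b)\ge c_b$. This includes rounded peaks, λ-peaks, steps and first-order transitions.
- **Class 2.** $C$ is convex on each side of $t$, with $C(a)=c_a$, $C(b)=c_b$, $C'(a)\ge0$ and $C'(b)\le-p\le0$. This includes cusps, λ-peaks and first-order transitions with accelerating precursors.

In both classes, $C$ lies above the floor $F$ of Eq. (2), with $p=0$ in class 1:

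$$F(T)=c_a\quad(T<t),\qquad F(T)=c_b+p\,(b-T)\quad(T>t). \tag{2}$$

The remainder $R=C-F$ and the latent heat form a positive distribution of heat, $d\nu=R(u)\,du+L\,\delta(u-t)\,du$. Eq. (1) fixes two of its moments:

$$\int d\nu=Q\equiv H_b-H_a-\int_a^b F\,du,\qquad \int\frac{d\nu}{u}=\Sigma\equiv S_b-S_a-\int_a^b\frac{F}{u}\,du. \tag{3}$$

For $x\in[a,b]$, let $\nu_x$ be the unit distribution carried by the interval between $x$ and $t$, with density

$$r_x(u)=\frac{k\,|u-x|^{k-1}}{|t-x|^{k}}. \tag{4}$$

It is a rectangle in class 1 and a ramp in class 2. For $x=t$, it is a unit latent heat. Its entropy $m_x=\int d\nu_x/u$ is:

$$m_x=\frac{\ln(x/t)}{x-t}\quad(k=1),\qquad m_x=\frac{2\,[x\ln(x/t)-(x-t)]}{(x-t)^2}\quad(k=2). \tag{5}$$

The distribution $\nu_x$ is that of $t+(x-t)U$, where $U\in[0,1]$ has a law independent of $x$. Therefore $m_x$ decreases continuously with $x$, and $m_b<1/t<m_a$.

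One property is used below:

**(P)** *The ratios $R/r_a$ on the cold flank and $R/r_b$ on the warm flank do not decrease on approaching $t$.*

In class 1, this is the definition. In class 2, $R$ is convex and vanishes at $a$ and $b$, so the magnitude of its chord slope from either edge grows with the distance from that edge.

### 2.2. *Determining all allowed temperatures and latent heats*

**Theorem 1.** *A heat capacity of class $k$ with transformation temperature $t$ and latent heat $L$ obeys Eq. (1) if and only if $0\le L\le L_{\max}(t)$, where*

$$L_{\max}=\min\left\{\frac{m_aQ-\Sigma}{m_a-1/t},\ \frac{\Sigma-m_bQ}{1/t-m_b}\right\}. \tag{6}$$

*The temperature $t$ is thus allowed exactly when $m_bQ\le\Sigma\le m_aQ$. One always has $L_{\max}\le Q$, with equality for $\Sigma=Q/t$.*

*Proof.* On the warm flank, $R/r_b$ and $1/u$ are both nonincreasing. Chebyshev's integral inequality, with weight $r_b$, shows that the mean of $1/u$ weighted by $R$ is at least $m_b$. This mean is also at most $1/t$. On the cold flank, the same argument places it between $1/t$ and $m_a$. Adding the two flanks gives:

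$$m_b(Q-L)\le\Sigma-L/t\le m_a(Q-L). \tag{7}$$

Solving each inequality for $L$ gives Eq. (6), and comparing the outer members gives $L\le Q$. Both terms of Eq. (6) equal $Q$ when $\Sigma=Q/t$.

Conversely, if Eq. (7) holds, the weights

$$q_a=\frac{\Sigma-L/t-m_b(Q-L)}{m_a-m_b},\qquad q_b=Q-L-q_a \tag{8}$$

are nonnegative. The curve $C=F+q_ar_a+q_br_b$ belongs to class $k$ and obeys Eq. (3). ∎

The value $L=0$ is allowed whenever any value is. These sum rules can therefore limit a first-order transition, but can never establish one.

### 2.3. *The Gibbs energy at all temperatures*

Integrating $dH$ and $dH/u$ from $T$ to $b$ gives:

$$G(T)=G_F(T)-\int\varphi\,d\nu,\qquad \varphi(u)=\max(1-T/u,\,0), \tag{9}$$

where $G_F(T)=H_b-TS_b-\int_a^b\varphi F\,du$ is known. I write $\Phi_x(T)=\int\varphi\,d\nu_x$.

**Theorem 2.** *Let $t$ be allowed and $Q>0$. Let $x^*$ solve $m_{x^*}=\Sigma/Q$, and let $q_a,q_b$ be given by Eq. (8) with $L=0$. For every curve of class $k$, every latent heat and every $T\in[a,b]$:*

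$$G_F-q_a\Phi_a-q_b\Phi_b\ \le\ G(T)\ \le\ G_F-Q\,\Phi_{x^*}. \tag{10}$$

*If the entropy $S_a$ is unknown:*

$$G_F-Q\,\Phi_b\ \le\ G(T)\ \le\ G_F-Q\,\Phi_a. \tag{11}$$

*Each limit is attained, at all temperatures at once, by one curve of the class.*

*Proof.* Let $\sigma$ be a signed distribution with $\int d\sigma=\int d\sigma/u=0$, nonpositive on an interval $I$ and nonnegative elsewhere. Choose $\ell(u)=\alpha+\beta/u$ equal to $\varphi$ at both ends of $I$, or a supporting line if $I$ is a point. Since $\varphi$ is a convex function of $1/u$, the difference $\varphi-\ell$ is nonpositive on $I$ and nonnegative elsewhere. Hence:

$$\int\varphi\,d\sigma=\int(\varphi-\ell)\,d\sigma\ge0. \tag{12}$$

For the upper limit, take $\sigma=\nu-Q\nu_{x^*}$. It can be negative only between $x^*$ and $t$. There, its density $R-Qr_{x^*}$ is monotone in class 1 and convex in class 2, so it is negative on at most one interval. Eq. (12) gives $\int\varphi\,d\nu\ge Q\Phi_{x^*}$.

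For the lower limit, take $\sigma=q_a\nu_a+q_b\nu_b-\nu$. By (P), its density on each flank can change sign only once, from positive to negative on approaching $t$. Its weight at $t$ is $-L$. It is thus nonpositive on one interval containing $t$ and nonnegative elsewhere, and Eq. (12) applies again.

Finally, $\varphi$ is nondecreasing in $u$, so $\Phi_a\le\Phi_x\le\Phi_b$, and Eq. (11) follows from Eq. (10). The four limits are attained by $\nu=q_a\nu_a+q_b\nu_b$, $Q\nu_{x^*}$, $Q\nu_b$ and $Q\nu_a$. ∎

For $T\le t$, these quantities are elementary. Let $g=t-T-T\ln(t/T)$, $H_t=H_b-\int_t^bF\,du$ and $S_t=S_b-\int_t^b(F/u)\,du$. Then:

$$G_F=H_t-TS_t-c_a\,g,\qquad \Phi_x=1-Tm_x\quad\text{for }x\ge T, \tag{13}$$

$$\Phi_x=\frac{g}{t-x}\ \ (k=1),\qquad \Phi_x=\frac{(t-T)^2-2xg}{(t-x)^2}\ \ (k=2)\qquad\text{for }x<T. \tag{14}$$

### 2.4. *The density limit on $T_{LL}$*

The density $\rho$ is said to be of class 1 if $d\rho/dT$ keeps growing on cooling down to $t$. It is of class 2 if $d\rho/dT$ is also convex above $t$. For a continuous transformation, this $t$ may differ somewhat from the temperature of the heat capacity peak.

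I assume that the liquid never becomes less dense than ice at its melting point, $\rho_I$ = 917 kg/m³. This is a physical hypothesis, which LDA satisfies [17].

A stronger floor exists in a **symmetric two-liquid theory with additive volumes**. By this I mean that the total Gibbs energy is the minimum, over the fraction $f$ of low-density liquid, of

$$fG_1(T,P)+(1-f)\,G_2(T,P)+\Psi(f,T),\qquad \Psi(f,T)=\Psi(1-f,T). \tag{15}$$

The mixing term $\Psi$ is otherwise arbitrary, and may be the exact free energy of an Ising model. The temperature $t$ is where $G_1=G_2$, with $G_1>G_2$ above it. The molar volumes obey $V_2\le V_1\le M/\rho_I$, where $M$ is the molar mass, and the pure high-density liquid expands on heating.

**Theorem 3.** *Let $P_k(T)$ be the polynomial of degree $k$ through densities measured at $T_0<\dots<T_k$, all above $t$. If $\rho$ is of class $k$, then $P_k(t)\ge\rho_I$. In a theory obeying Eq. (15):*

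$$P_k(t)\ge\frac{2\rho_I\rho_{\max}}{\rho_I+\rho_{\max}}=956.7\ \text{kg/m}^3, \tag{16}$$

*where $\rho_{\max}$ = 1000.0 kg/m³ is the density at 277 K.*

*Proof.* For $t<T<T_0$, Newton's interpolation formula reads

$$\rho(T)-P_k(T)=\rho[T,T_0,\dots,T_k]\prod_{i=0}^k(T-T_i).$$

In class 1, the divided difference is nonpositive and the product is positive. In class 2, the divided difference is nonnegative and the product is negative. In both cases $\rho\le P_k$. Letting $T$ tend to $t$ proves the first statement.

Replacing $f$ by $1-f$ in Eq. (15) lowers its value by $(2f-1)(G_1-G_2)$. Above $t$, the minimum therefore has $f\le1/2$. Differentiating with respect to pressure gives $V=fV_1+(1-f)V_2\le(V_1+V_2)/2$. For $T<277$ K, one also has $V_2(T)\le V_2(277)\le V(277)=M/\rho_{\max}$. Thus $2/\rho\le1/\rho_I+1/\rho_{\max}$ just above $t$, which gives Eq. (16). ∎

## 3. Application to water at normal pressure

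The calorimetric inputs are given in Table 1. The liquid heat capacity at 244 K is 88 J/K/mole [6] and that of ice is 34 J/K/mole [18]. Convexity between 236 and 244 K then gives $p=(69.2-54)/8=1.9$ J/K²/mole in class 2.

**Table 1.** Excess properties at the edges of the no man's land, as compiled in [14].

| | $a$ = 150 K | $b$ = 236 K |
|---|---|---|
| $C$ (J/K/mole) | about 2 | 69.2 ± 0.5 |
| $H$ (J/mole) | 1380 ± 20 | 4290 ± 20 |
| $S$ (J/K/mole) | predicted in Chap. 3.3 | 15.2 ± 0.1 |

### 3.1. *The window of $T_{LL}$*

With $y=236-t$, Eq. (3) gives:

$$Q=2738-67.2\,y-\tfrac12\,p\,y^2\quad\text{J/mole}. \tag{17}$$

The condition $Q\ge0$ requires $t\ge195$ K in class 1 and $t\ge207$ K in class 2.

The density is more restrictive. The fit of Hare and Sorensen [2] gives 979.0, 986.2 and 991.2 kg/m³ at 240, 245 and 250 K, within 0.2 kg/m³. With $z=240-t$:

$$P_1=979.0-1.44\,z,\qquad P_2=979.0-1.66\,z-0.044\,z^2. \tag{18}$$

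The least favorable combination of errors replaces these by $979.2-1.36z$ and $979.2-1.50z-0.028z^2$. Theorem 3 leads to Table 2.

**Table 2.** Lower limits of $T_{LL}$ from the density, in K. Values in parentheses use the least favorable errors.

| | Class 1 | Class 2 |
|---|---|---|
| Any liquid with $\rho\ge\rho_I$ | 196.9 (194.3) | 216.9 (212.6) |
| Two liquids obeying Eq. (15) | 224.5 (223.5) | 229.5 (227.8) |

Calorimetry shows no peak or jump above 236 K. In any theory of the form of Eq. (15) whose density anomaly grows down to the transformation, $T_{LL}$ therefore lies **between 224 and 236 K**. This window contains the maxima observed at 229 K [5,6], although neither their position nor $T_g$ was used to obtain it. Models whose mixing term depends on pressure, such as that of [9], are subject only to the first row.

### 3.2. *The latent heat at 228.5 K*

I now set $t$ = 228.5 K, the value of [11], which is also close to the observed maxima.

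**Table 3.** Constants of Theorems 1 and 2 for $t$ = 228.5 K, in J, K and mole.

| Class | $H_t$ | $S_t$ | $Q$ | $\Sigma+S_a$ | $10^3m_a$ | $10^3m_b$ |
|---|---|---|---|---|---|---|
| 1 | 3771.0 | 12.965 | 2234.0 | 12.123 | 5.3618 | 4.3061 |
| 2 | 3717.6 | 12.734 | 2180.6 | 11.892 | 4.9868 | 4.3293 |

Eq. (6) becomes, in J/mole:

$$L_{\max}=\min\{1015\,(S_a-0.145),\ 14230\,(2.504-S_a)\}\quad\text{(class 1)}, \tag{19}$$

$$L_{\max}=\min\{1638\,(S_a-1.018),\ 21230\,(2.452-S_a)\}\quad\text{(class 2)}. \tag{20}$$

The measured $G(150\text{ K})=1100\pm100$ J/mole [3] corresponds to $S_a=1.87\pm0.67$ J/K/mole. Its central value gives $L\le1750$ J/mole in class 1 and $L\le1390$ J/mole in class 2.

Whatever $S_a$ is, **$L\le2234$ J/mole**. Adding all the errors of Table 1 and setting $c_a=0$ raises this limit only to 2435 J/mole. The latent heats of [11], about 2530 and 3170 J/mole, are both excluded.

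This conclusion rests on the first law alone. It survives if amorphous ice is a glass at 150 K, provided it belongs to the cold side of the transformation. An additional transition without latent heat, as proposed in [11] at 122.4 K, does not change the enthalpy balance.

The picture of [11], a cold liquid with a frozen structure, is repaired by taking $R=0$. In class 2, this gives $L$ = 2180 J/mole and $S_a$ = 2.35 J/K/mole. The cold liquid then appears with an excess entropy of 3.2 J/K/mole, instead of the 1.0 J/K/mole attributed to the glacial phase.

### 3.3. *The entropy of amorphous ice and the Kauzmann paradox*

The condition $L_{\max}\ge0$ predicts $S_a$ without any vapor pressure measurement:

$$0.15\le S_a\le2.50\quad\text{(class 1)},\qquad 1.02\le S_a\le2.45\quad\text{(class 2)}, \tag{21}$$

in J/K/mole. The errors of Table 1 shift these limits by about 0.3 J/K/mole at most. The class 2 interval nearly coincides with the measured one, 1.20–2.53 J/K/mole.

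Since $S$ increases with temperature, it stays positive from 150 to 236 K for every class 2 curve. The Kauzmann temperature of 168 K extrapolated in [11] is avoided whether or not there is a latent heat.

### 3.4. *The driving force of ice nucleation*

The excess Gibbs energy drives homogeneous nucleation of ice and fixes the ratio $\exp(G/R_gT)$ of the vapor pressures of liquid and ice, where $R_g$ is the gas constant. Its limits follow from Eqs. (10,11,13,14).

**Table 4.** Attainable values of $G$ in J/mole for $t$ = 228.5 K. In the last row, $x^*$ = 207.46 K, $q_a$ = 603 and $q_b$ = 1631 J/mole.

| | 150 K | 180 K | 200 K | 215 K |
|---|---|---|---|---|
| Class 1, $S_a$ unknown | 1004–1358 | 924–1268 | 864–1121 | 817–971 |
| Class 2, $S_a$ unknown | 1012–1227 | 933–1172 | 875–1077 | 828–958 |
| Class 1, $G(150)$ = 1100 | 1100 | 1017–1038 | 934–992 | 859–940 |

The errors of Table 1 move the first two rows by less than 45 J/mole. For the central data, the vapor pressure ratio at 200 K lies between 1.68 and 1.96 for every single-peaked heat capacity.

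Nachbar et al. [19] found that ice crystallized from the amorphous state has at least twice the vapor pressure of hexagonal ice. Applying this correction to the reference crystal of [3] would raise $G(150)$ to about 1960 J/mole or more. Eq. (9) gives $G(150)\le G_F(150)$ = 1796 J/mole, whatever $H_a$ and $L$ are. Such a solid could not be connected to supercooled water by a single transformation at 228.5 K, even one of first order.

## 4. Application to water under pressure

The theorems of Chaps. 2.2 and 2.3 hold on any isobar whose edges have been measured. A further limit needs only the position of the transition line.

Let a first-order line descend from $(T_1,P_1)$ to $(T_2,P_2)$, and let $\Delta V$ be the volume excess of the cold liquid over the warm one. Integrating the Clapeyron relation gives:

$$\int_{T_2}^{T_1}L\,\frac{dT}{T}=\int_{P_1}^{P_2}\Delta V\,dP. \tag{22}$$

The mean latent heat, weighted by $dT/T$, therefore obeys:

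$$\bar L\le\Delta V_{\max}\,\frac{P_2-P_1}{\ln(T_1/T_2)}, \tag{23}$$

with equality for a constant volume jump.

The line of [11] passes through (212 K, 0.10 GPa) and (175 K, 0.19 GPa). With the full LDA–HDA volume change quoted there, 0.22 cm³/g, Eq. (23) gives $\bar L\le1860$ J/mole.

Keeping the 2530 J/mole of [11] along this segment would require a mean jump of 5.4 cm³/mole. With a cold liquid no lighter than $\rho_I$, the warm liquid would have to reach 1260 kg/m³ below 0.19 GPa. Water at 200 K reaches only about 1190 kg/m³ at 0.4 GPa [9]. The line and the latent heat of [11] cannot both be correct.

## 5. Conclusions and perspectives

For a single hidden transformation, Eq. (6) gives every allowed pair of temperature and latent heat, and Eqs. (10,11) give the best limits of the Gibbs energy. This settles the magnitude of the discontinuity left open in [14], to the extent that the edge data determine it.

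The temperature 228.5 K of [11] survives these tests. In symmetric two-liquid theories with additive volumes, a value between 224 and 236 K follows from the densities of water and ice. The latent heats of the glacial formation rule do not survive, either at normal pressure or along the proposed transition line.

The limits depend on the stated shape hypotheses, and those of Table 2 also depend on the density floor. They do not decide the order of the transformation, and the window for $T_{LL}$ is wider than the resolution of the x-ray experiments. Calorimetry below 236 K can be included by moving $b$ downward. A better measurement of $G(150\text{ K})$ would also narrow the Gibbs energy strongly, as the last row of Table 4 shows.
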